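\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{con}{Conjecture}
\newtheorem*{petersen}{Petersen's theorem}

\title{A short proof of the path partition conjecture\\ for 6-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{path partition} of a graph divides its vertices into disjoint paths.
Magnant and Martin conjectured that $\frac{n}{d+1}$ paths suffice for every
$d$-regular graph on $n$ vertices, and Feige and Fuchs proved this for $d=6$.
We give a one-page proof of their theorem, which consists of one exchange
argument and one double count. The method also proves the conjecture for $d=8$.
\end{abstract}

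\section{Introduction}

All graphs in this paper are finite, simple and undirected, and $n$ is the
number of vertices. A \emph{path partition} of a graph $G$ is a collection of
vertex-disjoint paths that cover $V(G)$, where a single vertex counts as a path.
The paths are called the \emph{components} of the partition, and their edges are
its \emph{path edges}. We write $|P|$ for the number of vertices of a component
$P$. The \emph{path partition number} $\pi_p(G)$ is the least possible number of
components, and a path partition that attains it is \emph{minimum}.

A disjoint union of copies of $K_{d+1}$ needs $\frac{n}{d+1}$ paths. Magnant and
Martin \cite{MM09} conjectured that no $d$-regular graph needs more.

\begin{con}[Path partition conjecture]\label{con}
If $G$ is $d$-regular, then $\pi_p(G)\le \frac{n}{d+1}$.
\end{con}

They verified the conjecture for $d\le 5$. Feige and Fuchs \cite{FF22} proved it
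for $d=6$. Their proof starts from a minimum path partition in which as many
components as possible can be closed into cycles. It sorts the vertices into
five classes, moves weight between vertices according to five rules, and shows
by a long case analysis that every component is left with weight at least $7$.
A discharging proof for $d\le 6$ had also been announced by Song and Reid
\cite{SR16}; we know that work only from its abstract.

\subsection{Related work}

Gruslys and Letzter \cite{GL21} proved Conjecture~\ref{con} when $d$ is linear
in $n$ and $n$ is large. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and
M\"uyesser \cite{CDG25} proved it for bipartite graphs, and showed that
$\pi_p(G)\le\frac{2n}{d+1}$ for every $d$-regular graph. For cubic graphs,
connectivity gives better bounds: Reed \cite{Ree96} obtained
$\lceil n/9\rceil$ for connected graphs, and Yu \cite{Yu18} obtained
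$\lceil n/10\rceil$ for $2$-connected graphs.

The linear arboricity conjecture \cite{AEH80} would imply Conjecture~\ref{con}
for odd $d$. For even $d$ the same averaging argument gives only
$\frac{2n}{d+2}$ (see \cite[Section 1.1]{FF22}). Thus its known cases $d=6$ and
$d=8$ \cite{EP84} yield the bounds $n/4$ and $n/5$, whereas
Conjecture~\ref{con} asks for $n/7$ and $n/9$.

\subsection{Our contribution}

We give a short proof of the main theorem of \cite{FF22}.

\begin{theorem}[Feige and Fuchs]\label{thm:six}
If $G$ is a $6$-regular graph on $n$ vertices, then $\pi_p(G)\le \frac n7$.
\end{theorem}

The proof is contained in Sections~\ref{sec:overview} and~\ref{sec:lemmas}. The
only outside result that it uses is Petersen's theorem of 1891 on $2$-factors.
(A \emph{$2$-factor} is a spanning subgraph in which all degrees equal $2$.)

With a little more counting, the method gives the following theorem, which to
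our knowledge is new. It is proved in Section~\ref{sec:eight} and is not needed
for Theorem~\ref{thm:six}.

\begin{theorem}\label{thm:eight}
Let $d\in\{7,8\}$, and let $G$ be a $d$-regular graph on $n$ vertices that has a
$2$-factor. Then $\pi_p(G)\le\frac{n}{d+1}$. In particular,
Conjecture~\ref{con} holds for all $8$-regular graphs.
\end{theorem}

The local operations that we use are all known. Rotations of a path are
classical \cite{Dir52,Pos76}, and rotations that move an end from one component
to another are the main tool of \cite{CDG25}. The exchange of three paths for
two in Observation~\ref{obs:heavy} is central to \cite{MM09,FF22}, and
\cite{Yu18} combines it with vertices that become ends after rerouting a path.
Building path partitions out of a $2$-factor is familiar from approximation
algorithms \cite{PY93}. What we add is the choice of a minimum partition that is
closest to a fixed $2$-factor, and a count based on three possible ends of each
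component.

\section{Proof overview}\label{sec:overview}

Let $P$ be a component of a path partition of $G$. A \emph{spanning path} of $P$
is any path of $G$ whose vertex set is $V(P)$. A \emph{port} of $P$ is a vertex
that is an end of some spanning path of $P$. New ports are found by
\emph{rotation}: if $x_1x_2\dots x_t$ is a spanning path of $P$ and $x_1x_i$ is
an edge of $G$, then
\[
x_{i-1}\dots x_1\,x_i\dots x_t
\]
is also a spanning path of $P$, and so $x_{i-1}$ is a port.

The plan is to mark three ports in every component of a minimum path partition,
and to show that an average vertex has fewer than three marked neighbors. A
vertex has at most three marked neighbors in any one component. If it has marked
neighbors in two components other than its own, then it may have as many as six.
But in that case the vertex before it on its path has no marked neighbor in any
other component, and the six can be shared between the two vertices. This is why
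three marks are the right number for degree six.

An arbitrary minimum path partition may have components with fewer than three
ports. To avoid them we use a $2$-factor.

\begin{petersen}[\cite{Pet91}]
Every regular graph of positive even degree has a $2$-factor.
\end{petersen}

We recall the standard proof. Orient each connected component of the graph along
an Euler tour. Take two copies of the vertex set, and for each arc $u\to v$ join
the first copy of $u$ to the second copy of $v$. This bipartite graph is
regular, so by Hall's theorem it has a perfect matching. The matching selects
one incoming and one outgoing edge at every vertex, and these edges form a
$2$-factor.

Given a $2$-factor $H$ of $G$, we say that a path partition is \emph{aligned}
with $H$ if:
\begin{enumerate}
\item It is minimum.
\item Among all minimum path partitions, it has the most path edges in $H$.
\end{enumerate}
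Such a partition exists because $G$ is finite.

\subsection{Proof of Theorem~\ref{thm:six}}

The theorem follows from two lemmas, which are proved in
Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:ports}
Let $P$ be a component of a path partition that is aligned with a $2$-factor
$H$. Then each end of $P$ is joined to another vertex of $P$ by an edge of $H$
that is not a path edge. Consequently, $P$ has at least three ports.
\end{lemma}

Once some vertices have been marked, we write $m(x)$ for the number of marked
neighbors of $x$ in $G$.

\begin{lemma}\label{lem:count}
Suppose that exactly three ports are marked in each component of a minimum path
partition of a $6$-regular graph. Then every component $Q$ satisfies
\[
\sum_{x\in Q}m(x)\le 3|Q|-3 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
By Petersen's theorem, $G$ has a $2$-factor. Take a path partition aligned with
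it, and let $p=\pi_p(G)$ be its number of components. By Lemma~\ref{lem:ports}
we can mark three ports in each component. Each of the $3p$ marked vertices has
six neighbors, so summing Lemma~\ref{lem:count} over the components gives
\[
18p=\sum_{x\in V(G)}m(x)\le 3n-3p .
\]
Hence $p\le n/7$.
\end{proof}

\section{Proofs of Lemma~\ref{lem:ports} and Lemma~\ref{lem:count}}
\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:ports}}

\begin{proof}
Let $v$ be an end of $P$. It lies on two edges of $H$ and on at most one path
edge, so some edge $vu$ of $H$ is not a path edge.

Suppose that $u$ lies in a component $Q\ne P$. Then $u$ is not an end of $Q$,
since otherwise $vu$ would join $P$ and $Q$ into one path. So $u$ lies on two
path edges. One of them, say $uw$, is not in $H$, because $uv$ is already one of
the two edges of $H$ at $u$. Delete $uw$, and use $uv$ to join $P$ to the piece
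of $Q$ that now ends at $u$. The new partition has the same number of components
and one more path edge in $H$, a contradiction.

Thus $u\in P$. Write $P=v_1\dots v_t$ with $v_1=v$. Then $u=v_i$ for some
$3\le i\le t$, and by rotation $v_1$, $v_{i-1}$ and $v_t$ are three distinct
ports.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}

Fix a component $Q$. We classify its vertices by their marked neighbors
\emph{outside} $Q$. A vertex of $Q$ is
\begin{itemize}
\item \emph{free} if it has no such neighbor;
\item \emph{light} if it has such neighbors in exactly one component;
\item \emph{heavy} if it has such neighbors in at least two components.
\end{itemize}
Let $f$, $\ell$ and $h$ be the numbers of free, light and heavy vertices, so
that $|Q|=f+\ell+h$.

\begin{obs}\label{obs:port}
Every port of $Q$ is free.
\end{obs}

\begin{proof}
An edge between ports of two components would join spanning paths of these
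components into one path, and the partition would not be minimum.
\end{proof}

\begin{obs}\label{obs:heavy}
If $x$ and $y$ are consecutive on a spanning path of $Q$ and $x$ is heavy, then
$y$ is free.
\end{obs}

\begin{proof}
Suppose that $y$ is adjacent to a port of a component $P_y\ne Q$. Since $x$ is
heavy, it is adjacent to a port of a component $P_x\notin\{Q,P_y\}$. Cut the
spanning path of $Q$ at the edge $xy$. Attach a spanning path of $P_x$ at $x$,
and a spanning path of $P_y$ at $y$. This replaces three components by two, a
contradiction.
\end{proof}

\begin{obs}\label{obs:inside}
A port $s$ of $Q$ is adjacent to at most $f-h-1$ non-heavy vertices of $Q$.
\end{obs}

\begin{proof}
Let $x_1\dots x_t$ be a spanning path of $Q$ with $x_1=s$. Both of its ends are
free, by Observation~\ref{obs:port}. If $x_i$ is heavy, then $i\ge2$ and
$x_{i-1}$ is free by Observation~\ref{obs:heavy}. If $x_i$ is adjacent to $s$,
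then $x_{i-1}$ is a port by rotation, and so it is free as well. Thus
$x_i\mapsto x_{i-1}$ maps the $h$ heavy vertices, together with the non-heavy
neighbors of $s$ in $Q$, injectively into the $f-1$ free vertices other than
$x_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The sum $\sum_{x\in Q}m(x)$ counts the ordered pairs $(s,x)$ of adjacent
vertices with $s$ marked and $x\in Q$. There are
\begin{itemize}
\item at most $6h$ pairs with $x$ heavy, since all degrees are $6$;
\item at most $3\ell$ pairs with $x$ not heavy and $s\notin Q$, since each
component has three marked vertices;
\item at most $3(f-h-1)$ pairs with $x$ not heavy and $s\in Q$, by
Observation~\ref{obs:inside}.
\end{itemize}
The total is at most $3(f+\ell+h)-3=3|Q|-3$.
\end{proof}

This completes the proof of Theorem~\ref{thm:six}.

\section{Proof of Theorem~\ref{thm:eight}}\label{sec:eight}

Let $G$ be $d$-regular with $d\in\{7,8\}$, let $H$ be a $2$-factor of $G$, and
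fix a path partition aligned with $H$. Call a component \emph{cyclic} if its
vertex set is the vertex set of a cycle of $G$. We first find a fourth port in
each of the other components.

\begin{lemma}\label{lem:four}
If a component $v_1\dots v_t$ is not cyclic, then there are indices
$3\le i<j\le t-2$ such that $v_1v_i$ and $v_jv_t$ are edges of $G$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ports} gives edges $v_1v_i$ and $v_jv_t$ of $H$ with $i\ge3$ and
$j\le t-2$. As the component is not cyclic, $i<t$ and $j>1$. The edge
$v_{i-1}v_i$ is in $H$, since otherwise the rotation that replaces it by
$v_1v_i$ would gain an edge of $H$. So the two neighbors of $v_i$ in $H$ are
$v_1$ and $v_{i-1}$. By symmetry, those of $v_j$ are $v_{j+1}$ and $v_t$. It
follows that $i\ne j$, and that neither $v_iv_{i+1}$ nor $v_{j-1}v_j$ is in $H$.
If $j<i$, then the spanning path
\[
v_{j-1}\dots v_1\;v_i\dots v_j\;v_t\dots v_{i+1}
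\]
replaces these two edges by $v_1v_i$ and $v_jv_t$. It gains two edges of $H$, a
contradiction.
\end{proof}

We now mark ports as follows.
\begin{itemize}
\item In a cyclic component, mark three consecutive vertices of a cycle that
spans it.
\item In any other component, with the notation of Lemma~\ref{lem:four}, mark
the two \emph{left} vertices $v_1,v_{i-1}$ and the two \emph{right} vertices
$v_{j+1},v_t$.
\end{itemize}
Call two vertices of a component \emph{linked} if they are the two ends of one
of its spanning paths. In a cyclic component, consecutive vertices of the cycle
are linked. In any other component, each left vertex is linked to each right
vertex, because the segments $v_1\dots v_{i-1}$ and $v_{j+1}\dots v_t$ can be
reversed independently. So all marked vertices are ports, and every component
has the following property.
\begin{quote}
$(*)$ If $s$ is a marked vertex of the component, then any three of its marked
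vertices include one that is linked to $s$.
\end{quote}

\begin{lemma}\label{lem:counteight}
With these marks, $\sum_{x\in Q}m(x)\le 3|Q|-3$ for every cyclic component $Q$,
and $\sum_{x\in Q}m(x)\le 3|Q|+3$ for every other component $Q$.
\end{lemma}

\begin{proof}
This time, call a vertex of $Q$ \emph{free} if it has no marked neighbor outside
$Q$, \emph{light} if it has one or two, and \emph{heavy} if it has at least
three. Let $f,\ell,h$ be the sizes of these classes.

The three observations of Section~\ref{sec:lemmas} remain true.
Observation~\ref{obs:port} is unchanged. For Observation~\ref{obs:heavy},
suppose that $y$ is adjacent to a marked vertex $s$ of a component $P_y\ne Q$.
If $x$ has a marked neighbor outside $Q$ and $P_y$, then the earlier proof
applies. Otherwise $x$ has three marked neighbors in $P_y$, and by $(*)$ one of
them, $s'$, is linked to $s$. Inserting a spanning path of $P_y$ from $s'$ to
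$s$ between $x$ and $y$ merges two components, a contradiction.
Observation~\ref{obs:inside} follows from the other two, exactly as before.

If $Q$ is cyclic, then all its vertices are ports, and hence free. Each of its
three marked vertices has at most $|Q|-1$ neighbors in $Q$, which gives the
first bound.

Now let $Q=v_1\dots v_t$ be a component that is not cyclic. Its heavy vertices
are internal, and no two of them are consecutive. We again count the ordered
pairs $(s,x)$ of adjacent vertices with $s$ marked and $x\in Q$.
\begin{enumerate}
\item There are at most $6h+6$ pairs with $x$ heavy. Indeed, a heavy vertex lies
on $d-2\le6$ edges that are not path edges, and at most $1+2+2+1=6$ pairs use a
path edge of $Q$.
\item There are at most $2\ell$ pairs with $x$ not heavy and $s\notin Q$.
\item There are at most $2(f-h-1)$ pairs with $x$ not heavy and
$s\in\{v_{i-1},v_{j+1}\}$, by Observation~\ref{obs:inside}.
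\item There are at most $t-1-2h$ pairs with $x$ not heavy and
$s\in\{v_1,v_t\}$. To see this, assign the edge $v_{k-1}v_k$ to a pair
$(v_1,v_k)$, and the edge $v_kv_{k+1}$ to a pair $(v_t,v_k)$. By rotation, the
assigned edge joins $x$ to a port, so it is one of the $t-1-2h$ path edges of
$Q$ that have no heavy end. No edge $v_kv_{k+1}$ is assigned twice, since then
$v_1\dots v_k\,v_t\dots v_{k+1}\,v_1$ would be a cycle spanning $Q$.
\end{enumerate}
The four bounds add up to $2(f+\ell+h)+t+3=3|Q|+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Suppose that the partition has $p_1$ cyclic components and $p_2$ others. There
are $3p_1+4p_2$ marked vertices, so Lemma~\ref{lem:counteight} gives
\[
d(3p_1+4p_2)=\sum_{x\in V(G)}m(x)\le 3n-3p_1+3p_2 .
\]
Since $4d-3\ge 3d+3$, we obtain
\[
3n\ge(3d+3)p_1+(4d-3)p_2\ge 3(d+1)\,\pi_p(G).
\]
For $d=8$, the $2$-factor exists by Petersen's theorem.
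\end{proof}

A $7$-regular graph with at most six cut-edges has a $2$-factor \cite{HLT98}, so
Theorem~\ref{thm:eight} applies to it. Our argument does not cover $7$-regular
graphs that have no $2$-factor.

\end{document}
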